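\documentclass[aps,showpacs,prl,manuscript]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{Hamiltonian synchronization transition off the Kuramoto manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hamiltonian system of Witthaut and Timme reproduces the Kuramoto model on tori of equal actions, a set of measure zero. We prove that its synchronization transition extends off these tori, and we locate it exactly. For random phases and arbitrary bounded initial actions of relative variance $P$, the threshold is $K\sqrt{1-3P}=K_c$, where $K_c$ is Kuramoto's critical coupling. For $P\ge1/3$ the transition disappears. Above threshold, phase order and, for $P>0$, action displacements become macroscopic in a time of order $\ln N$. Below it, every oscillator rotates almost freely up to times of order $N/\ln^5N$. Both statements hold for the full nonlinear dynamics of $N$ oscillators.
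\end{abstract}

\pacs{05.45.Xt}
\maketitle

Oscillators with different frequencies can develop a common rhythm when they are coupled. The standard description of this process is the Kuramoto model \cite{Kura84,Stro00},
\be
\dot\phi_j=\omega_j+\frac KN\sum_{m=1}^N\sin(\phi_m-\phi_j).
\label{kur}
\ee
If the frequencies $\omega_j$ are drawn from an even unimodal density $g$, the incoherent state of a large population loses stability at the coupling $K_c=2/[\pi g(0)]$ \cite{Stro92,Diet16}.

Although this model is dissipative, Witthaut and Timme \cite{Witt14} found a Hamiltonian system that generates it on invariant tori, where all actions are equal. They linearized about such a torus, replaced the stability matrix by its time-averaged diagonal, and concluded, with numerical support, that synchronization and action instability set in together. Their system has since been quantized \cite{Witt17} and used for control \cite{Gjat17}, and other conservative oscillator models have been studied \cite{Smer98,Kouc26,Piko26}. To our knowledge, it has remained open whether the link between order and instability holds for the nonlinear dynamics, and what becomes of the transition at a finite distance from the tori.

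In this Letter, we answer both questions. The variance of the actions renormalizes the coupling, so that $K_c$ is the end point of a critical line. We prove that off the tori, macroscopic order and macroscopic action displacements both appear on one side of this line, and that neither appears on the other side for a time almost proportional to $N$. We also compute the ratio of these two quantities above threshold and the diffusion coefficient of the actions below it. Finally, on the tori themselves, we replace the approximation of Ref.~\cite{Witt14} by bounds that hold for every $N$ and every trajectory.

We start from the Hamiltonian of Ref.~\cite{Witt14},
\be
\HH=\sum_\ell\omega_\ell I_\ell-\frac KN\sum_{\ell,m}\sqrt{I_mI_\ell}\,(I_m-I_\ell)\sin(\phi_m-\phi_\ell),
\label{ham}
\ee
with $K>0$. Put $n_j=2I_j$ and $a_j=\sqrt{n_j}\,e^{i\phi_j}$, and let $\av{\cdot}$ denote the average over the oscillators. The total action is conserved, and we normalize it to $\av{n_j}=1$. In terms of the two mean fields
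\[
Z=\av{a_j},\qquad W=\av{n_ja_j},
\]
we have $\HH=\frac N2[\av{\omega_jn_j}-K\im(WZ^*)]$. Hamilton's equations $\dot a_j=2i\,\partial\HH/\partial a_j^*$ give \cite{sign}
\begin{align}
\dot a_j&=i\omega_ja_j+\tfrac K2\,(2n_jZ-W-a_j^2Z^*),\label{adot}\\
\dot n_j&=K\re[a_j^*(n_jZ-W)].\label{ndot}
\end{align}
The Kuramoto torus $n_j\equiv1$ is invariant. There $W=Z$, Eq.~(\ref{adot}) reduces to (\ref{kur}), and $r=|Z|$ is the usual order parameter. Off the torus we keep the definition $r=|Z|$, which weights each phase by its amplitude.

The key observation is that the vector $u_j=(a_j,n_ja_j)^{\mathsf T}$, whose average is $X=(Z,W)^{\mathsf T}$, obeys an equation of Kuramoto form. Inserting (\ref{adot}) into $d(n_ja_j)/dt=2n_j\dot a_j+a_j^2\dot a_j^*$ yields
\be
\dot u_j=i\omega_ju_j+Y_j,\qquad Y_j=\tfrac K2\,[M(n_j)X-a_j^2X^*],\qquad
M(n)=\begin{pmatrix}2n&-1\\3n^2&-2n\end{pmatrix}.
\label{udot}
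\ee
Let $\nu_j=n_j(0)$, and let $P=\av{\nu_j^2}-1$ be their variance. This is the initial value of the inverse participation ratio of Ref.~\cite{Witt14}. The averaged matrix is
\be
M_0=\av{M(\nu_j)}=\begin{pmatrix}2&-1\\3+3P&-2\end{pmatrix},\qquad
M_0^2=\sigma^2\mathbf 1,\qquad \sigma=\sqrt{1-3P}.
\label{M0}
\ee
Thus $K\sigma$ plays the role of an effective coupling, which turns imaginary for $P>1/3$.

To state the consequences precisely, let $g$ be even, positive and nonincreasing in $|\omega|$. Assume that $\int|\omega|^\theta g\,d\omega<\infty$ for some $\theta\in(0,1]$, and that $\hat g(t)=\int g(\omega)e^{i\omega t}d\omega$ is integrable, so that $g$ is bounded and uniformly continuous. Cauchy and Gaussian densities qualify. The $\omega_j$ are drawn from $g$ and the $\phi_j(0)$ from the uniform distribution, all independently. The $\nu_j\in[0,\nu_{\max}]$ are arbitrary given numbers with mean $1$ and variance $P$. Positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $g,K,P,\nu_{\max}$. ``With high probability'' means with probability tending to one as $N\to\infty$. We write $L=\ln N$ and, for $\re\lambda\ge0$,
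\[
\chi(\lambda)=\frac K2\int_0^\infty\hat g(t)e^{-\lambda t}dt .
\]
Our main result consists of three statements.

(i) Let $K^2(1-3P)<K_c^2$. Choose any $T$ with $1\le T\le cN/L^5$ and put $\eta=\sqrt{TL/N}$. With high probability, for all $j$ and all $t\in[0,T]$,
\be
|a_j(t)-a_j(0)e^{i\omega_jt}|\le C\eta,\qquad r(t)\le C\eta .
\label{stable}
\ee

(ii) Let in addition $T\to\infty$ and $TL^6/N\to0$. Given $\omega_j$, the displacement $\sqrt{N/T}\,[n_j(T)-\nu_j]$ is asymptotically normal, with mean zero and variance
\be
D_j=\pi K^2g(\omega_j)\frac{\nu_j}{N}\sum_m\nu_m|d_{jm}|^2,\qquad
d_{jm}=\frac{\nu_j-\nu_m+\chi(i\omega_j)[\sigma^2-(2-\nu_j)(2-\nu_m)]}{1-\sigma^2\chi(i\omega_j)^2}.
\label{diff}
\ee

(iii) Let $K^2(1-3P)>K_c^2$, and let $\gamma$ be the unique positive solution of $\sigma\chi(\gamma)=1$. Fix any $\delta\in(0,c]$. With high probability, $r$ reaches the value $\delta$. If $t_\delta$ is the first time it does so, then $t_\delta-L/(2\gamma)$ is bounded in probability, and with high probability
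\be
\av{[n_j(t_\delta)-\nu_j]^2}=\frac{K}{\sigma\gamma}\,\av{\nu_j(\nu_j-2+\sigma)^2}\,\delta^2+O(\delta^3).
\label{burst}
\ee
The average on the right is at least $(1-\sigma)^2(2-\sigma)^2/9$, which is positive whenever $P>0$.

For the Cauchy density of unit width used in Ref.~\cite{Witt14}, the threshold is thus $K=2/\sqrt{1-3P}$, and $\gamma=\frac K2\sqrt{1-3P}-1$. Escape times of order $\ln N$ are known for other unstable mean-field systems \cite{Jain07,HanK16}. For stable Newtonian systems, Refs.~\cite{Cagl07,Duer21} reach times that are small powers of $N$. Our much longer window relies on the free frequencies being independent of the actions.

The proofs start from an exact integral equation for $X$, a nonlinear finite-$N$ version of the one that describes Landau damping in the Kuramoto model \cite{Stro92}. Write
\be
a_j(t)=e^{i\omega_jt}[a_j(0)+b_j(t)],\qquad b_j(t)=\int_0^te^{-i\omega_js}\,Y_j^{(1)}(s)\,ds,
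\label{bdef}
\ee
where $Y_j^{(1)}$ is the first component of $Y_j$, and split
\be
Y_j=\tfrac K2\,[M(\nu_j)X-a_j(0)^2e^{2i\omega_jt}X^*]+Q_j .
\label{split}
\ee
Every term of $Q_j$ is a component of $X$ or of $e^{2i\omega_jt}X^*$, multiplied by a bounded coefficient and by one to four factors $b_j$ or $b_j^*$. Integrating (\ref{udot}) and averaging over $j$ gives
\be
X=F+k*X+R_1+R_2,\qquad F(t)=\av{u_j(0)e^{i\omega_jt}},\qquad k(t)=\tfrac K2\,\hat g(t)M_0 .
\label{volt}
\ee
Here $*$ denotes convolution on $[0,t]$, and the remainders are
\begin{align*}
R_1(t)&=\frac K2\int_0^t[\Delta(t-s)X(s)-S(t+s)X^*(s)]\,ds,\\
R_2(t)&=\Big\langle\int_0^te^{i\omega_j(t-s)}Q_j(s)\,ds\Big\rangle,
\end{align*}
with $\Delta(t)=\av{M(\nu_j)e^{i\omega_jt}}-\hat g(t)M_0$ and $S(t)=\av{a_j(0)^2e^{i\omega_jt}}$. In terms of the resolvent kernel $\Gamma=k+k*\Gamma$,
\be
X=X_{\rm lin}+R+\Gamma*R,\qquad X_{\rm lin}=F+\Gamma*F,\qquad R=R_1+R_2 .
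\label{solve}
\ee
By (\ref{M0}), the Laplace transform $\tilde\Gamma$ satisfies
\be
\mathbf 1+\tilde\Gamma(\lambda)=[\mathbf 1-\chi(\lambda)M_0]^{-1}=\frac{\mathbf 1+\chi(\lambda)M_0}{1-\sigma^2\chi(\lambda)^2},
\label{res}
\ee
and the denominator equals $\det[\mathbf 1-\chi(\lambda)M_0]$.

The critical line arises from the zeros of this denominator. We have
\be
\re\chi(x+iy)=\frac K2\int\frac{x\,g(\omega)\,d\omega}{x^2+(\omega-y)^2}\qquad(x>0),
\label{poisson}
\ee
with boundary value $\pi Kg(y)/2$ at $x=0$. Hence $0<\re\chi\le K/K_c$ on the closed right half-plane. Under the hypothesis of (i), $\sigma$ is either imaginary or lies in $[0,K_c/K)$, and in both cases $\sigma\chi=\pm1$ is impossible there. The Paley--Wiener theorem \cite{Grip90} states that an integrable matrix kernel $k$ has an integrable resolvent if $\det[\mathbf 1-\tilde k(\lambda)]\ne0$ for $\re\lambda\ge0$. Below threshold we therefore have $\int_0^\infty|\Gamma|\,dt\le C$.

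How can the remainders be controlled for times close to $N$? Bounds on absolute values do not suffice, because a field of size $N^{-1/2}$ would accumulate to order one by the time $\sqrt N$. We retain its oscillations by using the norm
\[
\|Y\|_t=\sup_{\Omega\in\mathbb R,\ 0\le\tau\le t}\Big|\int_0^\tau Y(s)e^{-i\Omega s}ds\Big|,
\]
a localized form of the pseudomeasure norm of harmonic analysis. It is unchanged by complex conjugation and by multiplication with any $e^{ixs}$, $x\in\mathbb R$. Exchanging the order of integration shows that $\|\Gamma*Y\|_t\le\|Y\|_t\int_0^t|\Gamma|\,ds$.

We need two product estimates. Let $1\le T\le N/L$ and $w(x)=\min(T,1/|x|)$. For $t,t_0\in[0,T]$ and continuous $V,Y$,
\begin{align}
\Big\|Y(s)\int_{t_0}^se^{ixs'}ds'\Big\|_t&\le2w(x)\,\|Y\|_t,\label{mult1}\\
\Big\|Y(s)\int_0^sV(s')\,ds'\Big\|_t&\le C\Big(L\|V\|_t+N^{-1}\max_{[0,t]}|V|\Big)\|Y\|_t .\label{mult2}
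\end{align}
In (\ref{mult1}), evaluating the integral gives the factor $2/|x|$, and integration by parts gives the factor $2T$. For (\ref{mult2}), put $\check V(x)=\int_0^tV(s)e^{-ixs}ds$. Parseval's identity gives
\[
\int_0^sV(s')\,ds'=\frac1{2\pi}\int\check V(x)\int_0^se^{ixs'}ds'\,dx\qquad(s\le t).
\]
By (\ref{mult1}), the left side of (\ref{mult2}) is thus at most $\pi^{-1}\|Y\|_t\int|\check V|w\,dx$. The range $|x|\le N^3$ contributes at most $CL\|V\|_t$ to this integral. By the Cauchy--Schwarz inequality and Plancherel's identity, the rest contributes at most $(2\pi t)^{1/2}\max|V|\,(2/N^3)^{1/2}$. This proves (\ref{mult2}).

We also need to bound the sampling errors. Let $f_j$ be a fixed bounded function of $(\nu_j,\omega_j,\phi_j(0))$, and let $E(t)$ be the deviation of $\av{f_je^{i\omega_jt}}$ from its expectation. All entries of $F$, $\Delta$ and $S$ are of this form. With $\eta_1=\sqrt{L/N}$, we claim that with high probability
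\be
\max_{|t|\le2N}|E(t)|\le C\eta_1,\qquad \|E\|_{2T}\le C\eta,\qquad \sup_\Omega\,\av{w(\omega_j-\Omega)}\le CL .
\label{conc}
\ee
For fixed $\Omega$ and $\tau$, the last two quantities are averages of independent terms. Before centering, these terms are bounded by $Cw(\omega_j-\Omega)\le CT$, and their second moments by $Cg(0)\int w^2dx\le CT$. Since $\eta\le1$, Bernstein's inequality bounds the probability of a deviation $B\eta$ by $CN^{-cB}$ for any $B\ge1$. The same holds for $E(t)$ at fixed $t$, with $T$ replaced by $1$. The expectation of $w(\omega_j-\Omega)$ is at most $1+g(0)(2+2\ln T)\le CL$.

To make these bounds uniform, note that with high probability all $|\omega_j|\le N^{2/\theta}$. For $|\Omega|\ge2N^{2/\theta}$, the averages and their expectations are then $O(1/N)$. On the remaining range of $t,\tau,\Omega$, they are H\"older continuous with constants polynomial in $N$. A union bound over polynomially many grid points, with $B$ large, proves (\ref{conc}). From now on we work on this event.

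We now prove (i). Suppose that $\max_j\|Y_j\|_t\le B\eta$ for some $t\le T$, where $B\ge1$ is a constant to be fixed and $BL\eta\le1$. The constants $C$ below do not depend on $B$. By (\ref{bdef}), $|b_j|\le B\eta\le1$ on $[0,t]$, so $a_j$, $X$ and $Y_j$ are bounded. By (\ref{mult2}), each factor $b_j$ or $b_j^*$ multiplies the norm by at most $CBL\eta$. Hence (\ref{split}) gives
\be
\|Q_j\|_t\le CBL\eta\,\|X\|_t,\qquad \|Y_j\|_t\le C\|X\|_t .
\label{Qbound}
\ee
For $\tau\le t$, exchanging the order of integration gives
\[
\int_0^\tau R_2(s)e^{-i\Omega s}ds=\Big\langle\int_0^\tau Q_j(s)e^{-i\omega_js}\int_s^\tau e^{i(\omega_j-\Omega)s'}ds'\,ds\Big\rangle .
\]
Equations (\ref{mult1}), (\ref{conc}) and (\ref{Qbound}) then yield $\|R_2\|_t\le CBL^2\eta\|X\|_t$. In the same way,
\begin{align*}
\int_0^\tau R_1(s)e^{-i\Omega s}ds={}&\frac K2\int_0^\tau\Big[\int_0^{\tau-s}\Delta(s')e^{-i\Omega s'}ds'\Big]X(s)e^{-i\Omega s}ds\\
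&-\frac K2\int_0^\tau\Big[\int_{2s}^{\tau+s}S(s')e^{-i\Omega s'}ds'\Big]X^*(s)e^{i\Omega s}ds .
\end{align*}
By (\ref{conc}), each bracket is $O(\eta)$ at $s=0$. Its derivative in $s$ is bounded and has norm $O(\eta)$, since the partial Fourier integrals of this derivative reduce to Fourier integrals of $\Delta$ or $S$ over subintervals of $[0,2T]$. Thus (\ref{mult2}) gives $\|R_1\|_t\le CL\eta\|X\|_t$, and (\ref{solve}) implies
\be
\|X_{\rm lin}\|_t\le C\eta,\qquad \|X-X_{\rm lin}\|_t\le CBL^2\eta\,\|X\|_t .
\label{close}
\ee

If $CBL^2\eta\le1/2$, it follows that $\|X\|_t\le2C\eta$, and so $\max_j\|Y_j\|_t\le C'\eta$ with $C'$ independent of $B$. We fix $B\ge2C'$. The condition $T\le cN/L^5$ means $L^2\eta\le\sqrt c$, so both smallness conditions hold for small $c$. The assumed bound $B\eta$ then improves to $B\eta/2$. As $\max_j\|Y_j\|_t$ is continuous in $t$ and vanishes at $t=0$, the bound holds up to $t=T$. Therefore $|b_j|\le C\eta$ and $r\le|F|+\max_j|b_j|\le C\eta$, which proves (i).

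The same estimates determine the slow motion of the actions. We have $n_j-\nu_j=2\re[a_j(0)^*b_j]+|b_j|^2$. Using (\ref{split}), (\ref{Qbound}) and (\ref{close}), we find
\be
n_j(T)-\nu_j=K\re\Big[a_j(0)^*\,(\nu_j,-1)\int_0^Te^{-i\omega_jt}X_{\rm lin}(t)\,dt\Big]+O(L^2\eta^2).
\label{dn}
\ee
The error is $o(\sqrt{T/N})$ when $TL^6/N\to0$. Put $\Phi(\tau)=\int_0^\tau e^{-i\omega_jt}F(t)\,dt$, so that the integral in (\ref{dn}) equals
\[
\Phi(T)+\int_0^T\Gamma(s)e^{-i\omega_js}\Phi(T-s)\,ds .
\]
Condition on $\omega_j$ and $\phi_j(0)$. Oscillator $j$ contributes $O(T/N)$ to $\Phi$, which is negligible. The other oscillators contribute independent centered terms. By Plancherel's identity, their total increment over a time $s$ has mean square at most $Cs/N$. Replacing the last display by $[\mathbf 1+\tilde\Gamma(i\omega_j)]\Phi(T)$ therefore causes a root-mean-square error of at most $C\int_0^\infty|\Gamma(s)|\sqrt{\min(s,T)/N}\,ds$. This is $o(\sqrt{T/N})$ by dominated convergence.

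Equation (\ref{res}) gives $(\nu_j,-1)[\mathbf 1+\tilde\Gamma(i\omega_j)](1,\nu_m)^{\mathsf T}=d_{jm}$. Up to an error that is $o(\sqrt{T/N})$ in probability, the displacement (\ref{dn}) thus equals
\[
\frac KN\sum_{m\ne j}\re\Big[a_j(0)^*a_m(0)\,d_{jm}\int_0^Te^{i(\omega_m-\omega_j)t}dt\Big].
\]
The terms are conditionally independent, centered, and of size $O(T/N)=o(\sqrt{T/N})$. By Fej\'er's theorem the time integral has mean square $2\pi T[g(\omega_j)+o(1)]$, and averaging over $\phi_m(0)$ gives a factor $1/2$. The variance of the sum is therefore $[D_j+o(1)]T/N$, and Lindeberg's central limit theorem proves (ii).

Formula (\ref{diff}) is a diffusion coefficient of Lenard--Balescu type \cite{Duer21}. It vanishes on the Kuramoto torus, and at $\omega_j=0$ the denominator of $d_{jm}$ vanishes exactly on the critical line. Whenever $D_j$ stays bounded away from zero, the first bound in (\ref{stable}) is optimal up to the factor $\sqrt L$ in the time range of (ii).

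What happens above threshold? Now $0<\sigma\le1$ and $K\sigma>K_c$. The density $g$ is a mixture of uniform densities on intervals $[-b,b]$. Each of them contributes to (\ref{poisson}) a positive multiple of
\[
\arctan\frac{b+y}x+\arctan\frac{b-y}x .
\]
This function decreases strictly with $|y|$, and at $y=0$ it has a negative derivative in $x$. Moreover, $\chi$ is real on the positive axis, where it falls from $K/K_c$ to $0$. Hence $\gamma$ exists, is a simple zero of $1-\sigma^2\chi^2$, and is the only zero with $\re\lambda\ge\gamma$. Since $\chi\to0$ as $|\lambda|\to\infty$, there is a $\beta\in(\gamma/2,\gamma)$ such that no other zero has $\re\lambda\ge\beta$.

Away from the pole, $\tilde\Gamma-\tilde k=O(|\chi|^2)$, which is integrable on vertical lines by Plancherel's identity. Shifting the inversion contour to $\re\lambda=\beta$ gives
\[
\Gamma(t)=\alpha\,e^{\gamma t}\,v\,(2+\sigma,-1)+O(e^{\beta t}),\qquad
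v=\begin{pmatrix}1\\2-\sigma\end{pmatrix},\qquad
\alpha=\frac1{2\sigma^2|\chi'(\gamma)|},
\]
where we used $\sigma\mathbf 1+M_0=v\,(2+\sigma,-1)$. The function $F$ is bounded, and it is $O(\eta_1)$ on $[0,2N]$. For $t\le N$ we thus obtain
\be
X_{\rm lin}(t)=\xi e^{\gamma t}v+O(\eta_1e^{\beta t}),\qquad
\xi=\alpha\Big\langle\frac{(2+\sigma-\nu_j)\,a_j(0)}{\gamma-i\omega_j}\Big\rangle .
\label{lin}
\ee
The seed $\xi$ is an average of independent, bounded, rotation-invariant terms. The variance of $\sqrt N\xi$ is bounded below, because the Cauchy--Schwarz inequality gives $\av{\nu_j(2+\sigma-\nu_j)^2}\ge(1+\sigma-P)^2\ge4/9$. By the central limit theorem, $\ln(\sqrt N|\xi|)$ is bounded in probability.

We pass to the nonlinear dynamics by a continuity argument of the type used in Ref.~\cite{Guo95}. Put $\rho(t)=|\xi|e^{\gamma t}$ and $\mu(t)=\rho(t)+\eta_1e^{\beta t}$. Then $\eta_1\le\mu(s)\le\mu(t)e^{-\beta(t-s)}$ for $s\le t$. Suppose that $|X|\le B\mu$ on $[0,t]$, where $t\le N$, $B\ge1$ and $B\mu(t)$ is small. As long as $|b_j|\le1$ we have $|\dot b_j|\le C|X|$, so $|b_j|\le CB\mu$ on $[0,t]$. It follows that
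\[
|Q_j|+|R_2|\le CB^2\mu^2,\qquad |R_1|\le CB\eta_1\mu\le CB\mu^2 .
\]
Since $|\Gamma(t)|\le Ce^{\gamma t}$ and $2\beta>\gamma$, also $|\Gamma*R|\le CB^2\mu^2$. Equations (\ref{solve}) and (\ref{lin}) give
\be
|X(t)-\xi e^{\gamma t}v|\le C\eta_1e^{\beta t}+CB^2\mu(t)^2 .
\label{nonlin}
\ee
Fix $B$ large, so that the assumed bound holds strictly at $t=0$. Equation (\ref{nonlin}) improves it to $|X|\le B\mu/2$ as long as $\mu$ stays below a small constant. Hence (\ref{nonlin}) holds throughout that time.

With high probability $|\xi|\ge1/(L\sqrt N)$. At all times with $\rho\le1$ we then have $t\le N$ and $\eta_1e^{\beta t}\le\eta_1(L\sqrt N)^{\beta/\gamma}=o(1)$. Consequently $r=\rho+O(\rho^2)+o(1)$ while $\rho$ stays below a small constant. So $r$ reaches $\delta$, and it first does so when $\rho=\delta+O(\delta^2)$. This gives $t_\delta=\gamma^{-1}\ln(\delta/|\xi|)+O(\delta)$, and hence the claim about $t_\delta$.

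To find the actions, we insert (\ref{nonlin}) and $|b_j|\le C\mu$ into (\ref{ndot}). The error bounds grow exponentially, so they keep their order under integration. Uniformly in $j$,
\[
n_j(t)-\nu_j=\re z_j+O(\rho^2)+o(1),\qquad
z_j=K(\nu_j-2+\sigma)\frac{a_j(0)^*\,\xi\,e^{(\gamma-i\omega_j)t}}{\gamma-i\omega_j}.
\]
We now use $(\re z_j)^2=(|z_j|^2+\re z_j^2)/2$. By (\ref{conc}), $\av{z_j^2}=O(\eta_1)$ uniformly in $t$, and
\[
\av{|z_j|^2}=K^2\rho^2\,\av{\nu_j(\nu_j-2+\sigma)^2}\int\frac{g(\omega)\,d\omega}{\gamma^2+\omega^2}+O(\eta_1).
\]
The integral equals $2/(K\sigma\gamma)$ because $\sigma\chi(\gamma)=1$, and (\ref{burst}) follows. Finally, the Cauchy--Schwarz inequality gives
\[
\av{\nu_j(\nu_j-2+\sigma)^2}\ge(P-1+\sigma)^2=(1-\sigma)^2(2-\sigma)^2/9 .
\]
This completes the proof of (iii).

On the Kuramoto torus itself, order and instability can be related without randomness or large $N$. Take any $N\ge2$, any frequencies and any trajectory, and write $Z=re^{i\psi}$. Linearizing (\ref{ndot}) in $\epsilon_j=n_j-1$ gives the equation $\dot\epsilon=A\epsilon$ of Ref.~\cite{Witt14}, with
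\[
A_{jm}=Kr\cos(\phi_j-\psi)\,\delta_{jm}-\frac KN\cos(\phi_j-\phi_m).
\]
The matrix with entries $\cos(\phi_j-\phi_m)$ is a Gram matrix (cf.~Ref.~\cite{Bron12}), so no eigenvalue of the symmetric matrix $A$ exceeds $Kr$. Its trace is $K(Nr^2-1)$, the known volume contraction rate of the Kuramoto model \cite{Amad22}. Furthermore, $A$ annihilates $(1,\dots,1)$ and preserves the subspace $\av{\epsilon_j}=0$.

Let $U(t)$ be the propagator on this subspace, and let $e^{\Lambda t}$ be its Euclidean operator norm. Gronwall's inequality bounds this norm from above. It is bounded from below by $|\det U|^{1/(N-1)}$, which Liouville's formula expresses through the trace. With bars denoting averages over $[0,t]$, we obtain
\be
K\,\frac{N\overline{r^2}-1}{N-1}\;\le\;\Lambda\;\le\;K\,\overline r .
\label{sandwich}
\ee
Both bounds are attained by identical oscillators in phase. The estimate $\Lambda\approx K\overline r$ of Ref.~\cite{Witt14} is thus always an upper bound. Moreover, as $N\to\infty$ at fixed $K$, the rate $\Lambda$ tends to zero if and only if $\overline r$ does.

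The trace also has a nonlinear consequence: if the torus is Lyapunov stable, then $\overline{r^2}\to1/N$ as $t\to\infty$ on every Kuramoto trajectory. Suppose that this limit fails for one trajectory. A limit of its time averages, decomposed into ergodic components, yields an ergodic measure on the torus for which the mean of $\operatorname{tr}A$ is nonzero. Some transverse Lyapunov exponent is then nonzero, so the stable or the unstable Oseledets subspace is not tangent to the torus.

By the stable manifold theorem \cite{Ruel79}, applied on the compact sphere $\av{n_j}=1$, these subspaces are tangent at almost every point to manifolds of forward and backward asymptotic points. Hence some orbit off the torus converges to it as $t\to-\infty$ or as $t\to+\infty$. The first case contradicts stability directly. In the second case, a small ball around a point of that orbit is carried arbitrarily close to the torus. The flow preserves volume on the sphere, so almost every point of the ball later returns to it by Poincar\'e recurrence. This again contradicts stability.

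In summary, Kuramoto's critical point continues into the Hamiltonian phase space as the line $K\sqrt{1-3P}=K_c$. The inverse participation ratio, introduced in Ref.~\cite{Witt14} as an indicator of the transition, is also the only property of the initial actions on which the threshold depends. For every $P>0$, phase order and action displacements become macroscopic together above this line, in the ratio (\ref{burst}). Below it both remain small up to times of order $N/\ln^5N$, and for $P\ge1/3$ this is so at every coupling strength. Our results do not cover the critical line itself or the saturation of the action bursts after the time $t_\delta$, which remain open.

\begin{thebibliography}{99}
\bibitem{Kura84} Y. Kuramoto, \emph{Chemical Oscillations, Waves, and Turbulence} (Springer, Berlin, 1984).
\bibitem{Stro00} S. H. Strogatz, Physica D \textbf{143}, 1 (2000).
\bibitem{Stro92} S. H. Strogatz and R. E. Mirollo, J. Stat. Phys. \textbf{63}, 613 (1991); S. H. Strogatz, R. E. Mirollo, and P. C. Matthews, Phys. Rev. Lett. \textbf{68}, 2730 (1992).
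\bibitem{Diet16} H. Dietert, J. Math. Pures Appl. \textbf{105}, 451 (2016).
\bibitem{Witt14} D. Witthaut and M. Timme, arXiv:1305.1742; Phys. Rev. E \textbf{90}, 032917 (2014).
\bibitem{Witt17} D. Witthaut, S. Wimberger, R. Burioni, and M. Timme, Nat. Commun. \textbf{8}, 14829 (2017).
\bibitem{Gjat17} O. Gjata, M. Asllani, L. Barletti, and T. Carletti, arXiv:1610.01640.
\bibitem{Smer98} P. Smereka, Physica D \textbf{124}, 104 (1998).
\bibitem{Kouc26} S. Kouchekian and R. Teodorescu, arXiv:2601.00113.
\bibitem{Piko26} A. Pikovsky, arXiv:2603.25431.
\bibitem{sign} The phase equation that follows from (\ref{ham}) is $\dot\phi_j=\omega_j+\frac KN\sum_m[2\sqrt{I_jI_m}-\sqrt{I_m/I_j}\,(I_m-I_j)]\sin(\phi_m-\phi_j)$. In Eq.~(6) of the 2013 preprint of Ref.~\cite{Witt14}, the second term in the bracket is printed with the opposite sign. That term vanishes on the torus.
\bibitem{Jain07} K. Jain, F. Bouchet, and D. Mukamel, J. Stat. Mech. P11008 (2007).
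\bibitem{HanK16} D. Han-Kwan and T. T. Nguyen, arXiv:1601.03266.
\bibitem{Cagl07} E. Caglioti and F. Rousset, J. Stat. Phys. \textbf{129}, 241 (2007).
\bibitem{Duer21} M. Duerinckx and L. Saint-Raymond, Probab. Math. Phys. \textbf{2}, 27 (2021).
\bibitem{Grip90} G. Gripenberg, S.-O. Londen, and O. Staffans, \emph{Volterra Integral and Functional Equations} (Cambridge University Press, Cambridge, 1990), Chap.~2, Theorem~4.1.
\bibitem{Guo95} Y. Guo and W. A. Strauss, Commun. Pure Appl. Math. \textbf{48}, 861 (1995).
\bibitem{Bron12} J. C. Bronski, L. DeVille, and M. J. Park, arXiv:1111.5302.
\bibitem{Amad22} D. Amadori, M. Colangeli, A. Correa, and L. Rondoni, Physica D \textbf{429}, 133076 (2022).
\bibitem{Ruel79} D. Ruelle, Publ. Math. IH\'ES \textbf{50}, 27 (1979).
\end{thebibliography}

\end{document}
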